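\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mp}{\mathcal{M}^{\perp}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Products of systems disjoint from all minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of two systems which are disjoint from all minimal systems is again disjoint from all minimal systems. This answers a question of Huang, Shao and Ye for $\Z$-actions and of Xu and Ye for actions of countable groups, and no transitivity is needed. The method also gives an intrinsic description of these systems for every countable group. For a homeomorphism it reads as follows: every nonempty open set is visited simultaneously, with a uniform bound on the gaps, by arbitrary time shifts of two suitable orbits. In addition, we extend quasi-disjointness to non-minimal systems and prove the corresponding product theorem. We show that the version with one fixed minimal system fails for a countable abelian group.
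\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a countable discrete group. By a {\it system} we mean a nonempty compact metric space on which $G$ acts by homeomorphisms; when $G=\Z$ we also write $(X,T)$. Products carry the diagonal action. A closed invariant subset of $X\times Y$ whose two projections are onto is called a {\it joining}. One calls $X$ and $Y$ {\it disjoint}, and writes $X\perp Y$, when there is no joining other than $X\times Y$. The class of systems that are disjoint from all minimal systems is denoted by $\Mp$.

\medskip

Furstenberg, who introduced these notions, asked for a description of $\Mp$ when $G=\Z$ \cite[Problem G]{Fur67}. Huang and Ye \cite{HY05} showed that its members have dense minimal points and that its transitive members are weakly mixing. For transitive systems, Huang, Shao and Ye \cite{HSY20} proved that a sufficient condition of Oprocha \cite{Opr19} is also necessary, and Xu and Ye \cite{XY} extended this to countable groups. That condition still quantifies over all minimal systems. For every infinite group, the Bernoulli shift lies in $\Mp$ by a theorem of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ21}.

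In ergodic theory, an automorphism is disjoint from all ergodic ones exactly when almost every pair of its ergodic components is disjoint \cite{GLR24,GW24}, and this class is closed under products \cite{BGR}. Following this lead, Huang, Shao, Xu and Ye \cite{HSXY} proved that a $\Z$-system $X$ lies in $\Mp$ if and only if the minimal subsets which are disjoint from $X$ have dense union. They obtained a criterion in terms of pairs of minimal sets when every point of $X$ is minimal. For general $X$, their analogue of the ergodic criterion passes through an almost one to one extension.

\medskip

Whether $\Mp$ is closed under products has remained open, even for transitive $\Z$-systems. The question appears in \cite{HSY20} (see also \cite{DSY12}), is posed for countable groups in \cite{XY}, and is recalled at the end of \cite{XY26}. It was shown in \cite{HSY20} that the powers of a single transitive $\Z$-system in $\Mp$ stay in $\Mp$. Our first theorem answers the question in full, and shows more: multiplying by a member of $\Mp$ preserves disjointness from each individual minimal system.

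\begin{thm}\label{main1}
Let $G$ be any countable group and let $X\in\Mp$. If $Z$ is a system with dense minimal points and $Y$ is a minimal system, then
\[ Z\times X\perp Y \quad\Longleftrightarrow\quad Z\perp Y.\]
Consequently, $\Mp$ is closed under finite and countable products.
\end{thm}

The proof rests on one fact (Lemma \ref{key}): in a finite product of members of $\Mp$, a closed invariant set which meets every product of minimal sets is the whole space. This property turns out to characterize $\Mp$, and so gives an intrinsic solution of Furstenberg's problem for every countable group. For a subset $A$ of a system we write $GA=\bigcup_{g\in G}gA$. Consider the following {\it pair condition} on a system $X$:
\begin{equation}\tag{P}\label{P}
\begin{gathered}
\text{for each nonempty open $U\subset X$ there are minimal sets $M,N\subset X$}\\
\text{such that } M\times N\subset G(U\times U).
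\end{gathered}
\end{equation}

\begin{thm}\label{main2}
Let $G$ be any countable group. For a system $X$ the following assertions are equivalent:
\begin{enumerate}
\item $X\in\Mp$.
\item $X$ has dense minimal points and is disjoint from every minimal subset of every power $X^n$.
\item For all $n\in\N$ and all nonempty open $U_1,\dots,U_n\subset X$ there are minimal sets $M_1,\dots,M_n\subset X$ with $M_1\times\dots\times M_n\subset G(U_1\times\dots\times U_n)$.
\item $X$ satisfies \eqref{P}, and every power $X^n$ has dense minimal points.
\end{enumerate}
If $G$ is strongly amenable, in particular if $G$ is abelian or virtually nilpotent, then $X\in\Mp$ if and only if $X$ satisfies \eqref{P}.
\end{thm}

Thus the ergodic criterion by pairs has a topological counterpart which holds for all systems, without passing to an extension. For $G=\Z$ it can be stated without mentioning minimality at all.

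\begin{cor}\label{corZ}
A system $(X,T)$ is disjoint from all minimal systems if and only if for each nonempty open $U\subset X$ there are $x,y\in X$ and $\ell\in\N$ such that
\[ \text{for all } i,j\in\Z \text{ there is } k\in\{0,\dots,\ell\} \text{ with } T^{i+k}x\in U \text{ and } T^{j+k}y\in U.\]
\end{cor}

Xu and Ye \cite{XY26} recently introduced {\it quasi-disjointness} $\perp_Q$ of minimal systems, a topological version of a notion of Berg \cite{Berg71}. They proved that minimal {\bf PI} systems are quasi-disjoint from all minimal systems. They asked whether quasi-disjointness has a product property, and how to extend it beyond minimal systems \cite[Questions 7.3 and 7.4]{XY26}. In Definition \ref{defQ} we allow one of the two systems to be arbitrary. The argument for Theorem \ref{main1} can then be carried out over the Bohr compactification of $G$.

\begin{thm}\label{main3}
Let $G$ be a countable abelian group. If two systems $X_1$ and $X_2$, minimal or not, are quasi-disjoint from all minimal systems, then so is $X_1\times X_2$.
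\end{thm}

Question 7.3 of \cite{XY26} concerns one fixed minimal system in place of all of them. In that form the product property is false for some abelian groups.

\begin{thm}\label{main4}
The group $\bigoplus_{\N}\Z/2\Z$ has weakly mixing minimal systems $X_1,X_2,X_3$ which are pairwise disjoint and whose product is not minimal. In particular, $X_1\perp_Q X_3$, $X_2\perp_Q X_3$ and $X_1\times X_2$ is minimal, but $X_1\times X_2\not\perp_Q X_3$.
\end{thm}

We do not decide that question for $G=\Z$; see the last section.

Treating the fibres of a joining as a family of closed sets is Glasner's method of quasifactors \cite{G75}, which was applied to $\Mp$ in \cite{HSXY}. Our use of it is also close in spirit to a result of Glasscock and Le \cite[Theorem 4.3]{GL26}: a minimal system is nearly disjoint from all but finitely many members of a jointly disjoint sequence of minimal systems. The new steps here are Lemmas \ref{key} and \ref{smallest}.

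\subsection*{Organization of the paper} Section 2 collects notation and known results. Theorem \ref{main1} is proved in Section 3, and Theorem \ref{main2} and Corollary \ref{corZ} in Section 4. Section 5 deals with quasi-disjointness and contains the proof of Theorem \ref{main3}. The example of Theorem \ref{main4} is built in Section 6. Section 7 lists two open questions.

\section{Preliminaries}
\subsection{Basics on systems and joinings}
A {\it flow} is defined like a system, except that the space is only assumed to be compact Hausdorff. A {\it minimal set} is a nonempty closed invariant set with no smaller subset of this kind, and its points are the {\it minimal points}. Every nonempty closed invariant set contains a minimal set. A closed invariant set which meets a minimal set contains it. A system $X$ is {\it weakly mixing} if any two nonempty invariant open subsets of $X\times X$ intersect.

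For $J\subset X\times Y$ and $x\in X$ we put $J[x]=\{y:(x,y)\in J\}$. If $Y$ is minimal, every nonempty closed invariant subset of $X\times Y$ projects onto $Y$. Such a subset is therefore a joining as soon as it projects onto $X$.

\begin{lem}\label{basic}
Let $Y$ be minimal.
\begin{enumerate}
\item If $X\perp Y$, then every factor of $X$ is disjoint from every factor of $Y$.
\item If the subsystems of $X$ which are disjoint from $Y$ have dense union, then $X\perp Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The preimage of a joining of the factors is a joining of $X$ and $Y$, which gives (1). For (2), a joining of $X$ and $Y$ restricts to a joining of $X'$ and $Y$ for each subsystem $X'\subset X$.
\end{proof}

The group $G$ is {\it strongly amenable} if all its minimal proximal flows are trivial. Virtually nilpotent groups have this property. In general it is equivalent to the absence of nontrivial quotients with infinite conjugacy classes \cite{FTV19}. By \cite[Lemma 2.13]{XY}, if $X$ has dense minimal points, then all its powers have dense minimal points if and only if $X$ is disjoint from all minimal proximal systems. Hence we have:

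\begin{lem}\label{incon}
If $G$ is strongly amenable and $X$ has dense minimal points, then so does every $X^n$.
\end{lem}

\subsection{The universal minimal flow}\label{UMF}
We use the following standard facts, see \cite{Aus88,G76}. The semigroup $\beta G$ acts on every flow. This action preserves closed invariant sets and is coordinatewise on products. Fix a minimal left ideal $\bM$ of $\beta G$. It is a minimal flow, and every minimal system is one of its factors. For $q\in\bM$, the map $p\mapsto pq$ is a factor map of $\bM$ onto itself. If $u\in\bM$ is an idempotent, then $u\bM$ is a group with identity $u$. Every minimal point of a flow is fixed by some idempotent of $\bM$.

\subsection{Density of minimal points}
A set $R\subset G$ is {\it syndetic} if $ER=G$ for some finite $E\subset G$. A set $A\subset G$ is {\it thickly syndetic} if $R_F(A)=\{t\in G: Ft\subset A\}$ is syndetic for every finite $F\subset G$. The group acts on $\{0,1\}^G$ by $(gy)(h)=y(hg)$.

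\begin{thm}\label{mset}
Let $G$ be infinite and let $A\subset G$ be thickly syndetic. Then there is a nonempty $S\subset A$ such that the orbit closure of $1_S$ is minimal. Moreover, this orbit closure can be taken weakly mixing.
\end{thm}

The first statement is \cite[Theorem B]{XY}. The second, which is needed only in Section 5, follows from \cite[Theorem B]{LY26}. That theorem gives the conclusion for every set $A$ containing the identity with the following property: for each finite $F\subset A$, the set $R_F(A)$ is syndetic and $R_F(A)R_F(A)^{-1}$ contains a set of the form $HcH$ for every finite $H\subset G$. A thickly syndetic set may be assumed to contain the identity after a right translation. It satisfies $R_F(A)R_F(A)^{-1}=G$, because $t,gt\in R_F(A)$ whenever $t\in R_{F\cup Fg}(A)$.

The next proposition is known for $G=\Z$ \cite[Theorem 4.3]{HY05}, and for transitive systems \cite[Theorem A]{XY}. We deduce the general case from Theorem \ref{mset}.

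\begin{prop}\label{dense}
Every system in $\Mp$ has dense minimal points. The same holds for every system which is disjoint from all weakly mixing minimal systems.
\end{prop}
\begin{proof}
If $G$ is finite then all points are minimal, so let $G$ be infinite. Suppose that $U\subset X$ is a nonempty open set whose closure contains no minimal point. Put $N(x,U)=\{g: gx\in U\}$.

For a finite set $F\subset G$, the open set $\{x: Fx\cap\overline U=\emptyset\}$ contains all minimal sets, so every orbit enters it. By compactness there is a finite $E_F\subset G$ such that
\begin{equation}\label{holes}
\text{for all $x\in X$ and $t\in G$ there is $a\in E_F$ with } Fat\cap N(x,U)=\emptyset.
\end{equation}
List as $S_1,S_2,\dots$ all nonempty finite sets which are contained in $N(x,U)$ for some $x$. Take finite sets $D_n$ increasing to $G$. Choose $g_n\in G$ inductively so that $D_nS_ng_n\cap S_mg_m=\emptyset$ for all $m<n$, and set $A=G\setminus\bigcup_n S_ng_n$.

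We claim that $A$ is thickly syndetic. Fix a finite set $F$ and put $B=FE_F$. If $Bt$ meets both $S_mg_m$ and $S_ng_n$ with $m<n$, then $BB^{-1}\not\subset D_n$. This bounds $n$, and so confines $t$ to a finite set. For every other $t$, the set $Bt\setminus A$ lies in a single $S_ng_n$. If $S_n\subset N(x,U)$ then $S_ng_n\subset N(g_n^{-1}x,U)$, so \eqref{holes} gives $a\in E_F$ with $Fat\subset A$. Thus $E_F^{-1}R_F(A)$ is cofinite, and the claim follows.

Take $S\subset A$ as in Theorem \ref{mset}, and let $Y$ be the orbit closure of $1_S$. The set
\[ J=\{(x,y)\in X\times Y: y(g)=0 \text{ for all } g\in N(x,U)\}\]
is closed and invariant. It is not $X\times Y$, since $U$ and $S$ are nonempty. The point $g_n1_S$ vanishes on $S_n$, so by compactness $J[x]\neq\emptyset$ for every $x\in X$. Hence $X\not\perp Y$.
\end{proof}

\section{Proof of Theorem \ref{main1}}
\subsection{Sets meeting all products of minimal sets}
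A direct induction on the number of factors would seem to require that partial products are already known to lie in $\Mp$. The proof below avoids this. It uses disjointness only between the last factor and a {\it minimal} subset of the product of the others.

\begin{lem}\label{key}
Let $X_0,\dots,X_n$ be systems with dense minimal points. Assume that for $1\le i\le n$, the system $X_i$ is disjoint from every minimal subset of $X_0\times\dots\times X_{i-1}$. Let $P\subset X_0\times\dots\times X_n$ be a closed invariant set such that
\[ P\cap(M_0\times\dots\times M_n)\neq\emptyset \quad\text{for all minimal sets } M_i\subset X_i.\]
Then $P=X_0\times\dots\times X_n$.
\end{lem}
\begin{proof}
We use induction on $n$. If $n=0$, then $P$ contains every minimal set, and so $P=X_0$. Let $n\geq1$ and put $A=X_0\times\dots\times X_{n-1}$.

\medskip
\noindent{\bf Claim 1}. The minimal points of $A$ are dense.

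Their closure is invariant, and it meets each product $M_0\times\dots\times M_{n-1}$ because that product contains a minimal set. By the induction hypothesis the closure is $A$.

\medskip
\noindent{\bf Claim 2}. $P$ meets $W\times M$ for all minimal sets $W\subset A$ and $M\subset X_n$.

The projection of $P\cap(A\times M)$ to $A$ is closed and invariant, and it meets each product $M_0\times\dots\times M_{n-1}$. By the induction hypothesis it equals $A$. In particular it meets $W$.

\medskip
Now fix a minimal set $W\subset A$ and project in the other direction. The projection of $P\cap(W\times X_n)$ to $X_n$ is closed and invariant. By Claim 2 it meets, and therefore contains, every minimal subset of $X_n$. So it equals $X_n$, and $P\cap(W\times X_n)$ is a joining of $W$ and $X_n$. These two systems are disjoint, hence $W\times X_n\subset P$. By Claim 1, $P=A\times X_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
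\begin{proof}
If $Z\times X\perp Y$ then $Z\perp Y$ by Lemma \ref{basic}. Conversely, assume $Z\perp Y$, and let $J\subset Z\times X\times Y$ be a joining of $Z\times X$ and $Y$.

For a minimal set $M\subset X$, the projection of $J\cap(Z\times M\times Y)$ to $Z\times Y$ is a joining of $Z$ and $Y$, and so it is $Z\times Y$. In other words,
\begin{equation}\label{choice}
\text{for all $z\in Z$ and $y\in Y$ there is $x\in M$ with } (z,x,y)\in J.
\end{equation}
For $n\in\N$ consider the closed invariant set
\[ L_n=\{(z,x_1,\dots,x_n)\in Z\times X^n:\ J[(z,x_1)]\cap\dots\cap J[(z,x_n)]\neq\emptyset\}.\]
Let $M_0\subset Z$ and $M_1,\dots,M_n\subset X$ be minimal sets. Pick any $z\in M_0$ and any $y\in Y$. Applying \eqref{choice} to each of $M_1,\dots,M_n$, with the same $z$ and $y$, we find a point of $L_n$ in $M_0\times\dots\times M_n$. By Proposition \ref{dense}, $X$ has dense minimal points. So Lemma \ref{key} applies and gives $L_n=Z\times X^n$.

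Thus for each $z\in Z$ the closed sets $J[(z,x)]$, $x\in X$, have the finite intersection property. By compactness, the closed invariant set
\[ J'=\{(z,y)\in Z\times Y:\ \{z\}\times X\times\{y\}\subset J\}\]
projects onto $Z$. Since $Z\perp Y$, we get $J'=Z\times Y$, that is, $J=Z\times X\times Y$.

Every $Z\in\Mp$ has dense minimal points by Proposition \ref{dense}, so $\Mp$ is closed under finite products. Finally, let $X_i\in\Mp$ for $i\in\N$, and let $J$ be a joining of $\prod_iX_i$ with a minimal system $Y$. Then $J$ projects onto $X_1\times\dots\times X_n\times Y$ for every $n$. Hence $J$ is dense, and so it is the whole product.
\end{proof}

\begin{rem}
In \cite{HSY20} a system is a continuous surjection $T$, not necessarily invertible. The proofs in this section are valid in that setting, with ``invariant'' meaning $TA\subset A$. Surjectivity gives the invariance of $J'$, and \cite[Theorem 4.3]{HY05} replaces Proposition \ref{dense}.
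\end{rem}

\subsection{Induced systems}
Let $2^X$ be the space of nonempty closed subsets of $X$, and let $\mathcal P(X)$ be the space of Borel probability measures on $X$. For transitive $\Z$-systems the following corollary is due to \cite{LYY15,HSY20}, and the passage from powers to $2^X$ and $\mathcal P(X)$ is the argument of \cite{LYY15}.

\begin{cor}
For any countable group and any system $X$, we have $X\in\Mp$ if and only if $2^X\in\Mp$. In that case also $\mathcal P(X)\in\Mp$.
\end{cor}
\begin{proof}
Let $X\in\Mp$. The sets $\{x_1,\dots,x_n\}$ form a subsystem of $2^X$ which is a factor of $X^n$, and the measures $\frac1n\sum_{i=1}^n\delta_{x_i}$ form such a subsystem of $\mathcal P(X)$. In both cases the union over $n$ is dense, so Theorem \ref{main1} and Lemma \ref{basic} apply.

Conversely, let $2^X\in\Mp$, and let $J$ be a joining of $X$ with a minimal system $Y$. Then $\{(A,y): (A\times\{y\})\cap J\neq\emptyset\}$ is a joining of $2^X$ and $Y$, hence equals $2^X\times Y$. Taking singletons for $A$ gives $J=X\times Y$.
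\end{proof}

\section{Proof of Theorem \ref{main2}}
\subsection{The smallest joining}
\begin{lem}\label{smallest}
Let $X$ satisfy \eqref{P} and let $Y$ be a minimal flow. Then the intersection of all joinings of $X$ and $Y$ is itself a joining.
\end{lem}
\begin{proof}
Let $J$ and $J'$ be joinings, and consider the closed invariant set
\[ L=\{(x,x')\in X\times X:\ J[x]\cap J'[x']\neq\emptyset\}.\]
If $M,N\subset X$ are minimal sets, then both $J\cap(M\times Y)$ and $J'\cap(N\times Y)$ project onto $Y$. Hence $L$ meets $M\times N$. By \eqref{P} and invariance, $L$ meets $U\times U$ for every nonempty open $U\subset X$. Since $L$ is closed, it contains the diagonal. This says that $J\cap J'$ projects onto $X$, so $J\cap J'$ is a joining.

It follows that for each $x\in X$ the closed sets $J[x]$, with $J$ ranging over all joinings, have the finite intersection property. The lemma follows by compactness.
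\end{proof}

When $G$ is abelian, this already shows that \eqref{P} implies $X\in\Mp$. Indeed, the maps $\id\times g$ permute the joinings, so they preserve the smallest one, which must then be $X\times Y$. For general groups we use the automorphisms of $\bM$ instead.

\begin{prop}\label{suff}
If $X$ satisfies \eqref{P} and every $X^n$ has dense minimal points, then $X\perp\bM$.
\end{prop}
\begin{proof}
Let $J_0$ be the smallest joining of $X$ and $\bM$. For $q\in\bM$, the set $\{(x,p):(x,pq)\in J_0\}$ is a joining, so it contains $J_0$. That is,
\begin{equation}\label{right}
(x,p)\in J_0\ \Longrightarrow\ (x,pq)\in J_0\quad\text{for all } q\in\bM.
\end{equation}

We claim that $(x,u)\in J_0$ whenever $u\in\bM$ is an idempotent with $ux=x$. Choose $p$ with $(x,p)\in J_0$. Applying $u$ gives $(x,up)\in J_0$. Now use \eqref{right}, with $q$ the inverse of $up$ in the group $u\bM$.

If $(x_1,\dots,x_n)$ is a minimal point of $X^n$, then a single idempotent $u\in\bM$ fixes all the $x_i$. By the claim, $u\in J_0[x_1]\cap\dots\cap J_0[x_n]$. The set of $n$-tuples for which this intersection is nonempty is closed, so it is all of $X^n$. By compactness, the closed invariant set $\bigcap_{x\in X}J_0[x]$ is nonempty, hence equal to $\bM$. Thus $J_0=X\times\bM$.
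\end{proof}

\subsection{Proof of Theorem \ref{main2}}
\begin{proof}
(1) $\Rightarrow$ (2) This follows from Proposition \ref{dense}.

(2) $\Rightarrow$ (3) The complement of $G(U_1\times\dots\times U_n)$ is a proper closed invariant subset of $X^n$. By Lemma \ref{key}, it misses some product of minimal sets.

(3) $\Rightarrow$ (4) Condition \eqref{P} is a special case of (3). Moreover, $M_1\times\dots\times M_n$ contains a minimal point, and the orbit of this point enters $U_1\times\dots\times U_n$.

(4) $\Rightarrow$ (1) By Proposition \ref{suff}, $X\perp\bM$. Every minimal system is a factor of $\bM$, so Lemma \ref{basic} applies.

Finally, \eqref{P} implies that $X$ has dense minimal points, because the set $M$ in \eqref{P} meets $U$. If $G$ is strongly amenable, then \eqref{P} implies (4) by Lemma \ref{incon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
We show that the stated condition is equivalent to \eqref{P}. Let $M,N$ be given by \eqref{P} for $U$. Since $M\times N$ is compact and invariant, it is contained in $\bigcup_{k=0}^{\ell}(T\times T)^{-k}(U\times U)$ for some $\ell$. Then any $x\in M$ and $y\in N$ are as required.

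Conversely, given $U$, take a nonempty open $V$ with $\overline V\subset U$, and choose $x,y,\ell$ for $V$. The closed set $\bigcup_{k=0}^{\ell}(T\times T)^{-k}(\overline V\times\overline V)$ contains all the points $(T^ix,T^jy)$. So it contains the product of the orbit closures of $x$ and $y$. Take for $M$ and $N$ minimal subsets of these orbit closures.
\end{proof}

\begin{rem}
Theorem \ref{main2} recovers the characterization of \cite{HSXY} quoted in the introduction, and extends it to strongly amenable groups. Necessity is Proposition \ref{dense}. For sufficiency, suppose that the minimal sets $M\subset X$ with $M\perp X$ have dense union. Given $U$, take such an $M$ meeting $U$. The closed invariant set $(M\times X)\setminus G(U\times U)$ is proper in $M\times X$, so its projection to the second coordinate is not $X$. This projection misses some minimal set $N$, and \eqref{P} follows.
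\end{rem}

\section{Systems quasi-disjoint from all minimal systems}
In this section $G$ is abelian. For a minimal system $Y$, let $\pi_Y:Y\to Y_{eq}$ be the maximal equicontinuous factor. By a {\it rotation} we mean a compact abelian group on which $G$ acts by translations, through a homomorphism with dense image. In particular $Y_{eq}$ is a rotation.

\subsection{Quasi-disjointness of arbitrary systems}
\begin{defn}\label{defQ}
A system $X$ is {\it quasi-disjoint} from a minimal system $Y$, written $X\perp_QY$, if $X\times Y$ is the only closed invariant set $J\subset X\times Y$ with $(\id\times\pi_Y)(J)=X\times Y_{eq}$.
\end{defn}

The following lemma is well known. We include a proof for completeness.

\begin{lem}\label{sat}
Let $Y$ be a minimal system and $E$ a rotation. Then every point of $Y\times E$ is minimal, and every closed invariant subset of $Y\times E$ is a union of fibres of $\pi_Y\times\id$.
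\end{lem}
\begin{proof}
Let $W\subset Y\times E$ be a minimal set. Its translates in the second coordinate are minimal, and they cover $Y\times E$ because $W$ projects onto $Y$. This proves the first statement, and reduces the second to the case of $W$.

Let $H\subset E$ be the closed subgroup of translations which preserve $W$. Two translates of $W$ which meet are equal, so each $W[y]$ is a coset of $H$. The map $y\mapsto W[y]$ from $Y$ to $E/H$ is equivariant and has closed graph. It is therefore a factor map onto a rotation, and so it is constant on the fibres of $\pi_Y$.
\end{proof}

In \cite{XY26}, minimal systems $X$ and $Y$ are called quasi-disjoint when no proper joining projects onto $X_{eq}\times Y_{eq}$. By Lemma \ref{sat}, a joining which projects onto $X_{eq}\times Y_{eq}$ already projects onto $X\times Y_{eq}$. So the two definitions agree when $X$ is minimal. The systems which are quasi-disjoint from all minimal systems include all of $\Mp$ and, for $G=\Z$, all minimal {\bf PI} systems \cite[Theorem 1.3]{XY26}.

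\subsection{Working over the Bohr compactification}
Let $K$ be the Bohr compactification of $G$, regarded as a rotation. Every rotation is a factor of $K$.

\begin{lem}\label{bohr}
Let $X$ be quasi-disjoint from all minimal systems. Then:
\begin{enumerate}
\item $X\times K$ has dense minimal points.
\item If $\kappa:Z\to K$ is a factor map of minimal flows and $J\subset X\times Z$ is a closed invariant set with $(\id\times\kappa)(J)=X\times K$, then $J=X\times Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A weakly mixing minimal system has trivial maximal equicontinuous factor, so $X$ is disjoint from it. By Proposition \ref{dense}, $X$ has dense minimal points. Now apply Lemma \ref{sat}.

(2) Suppose that $(x,z)\notin J$. Choose a continuous $f:Z\to[0,1]$ with $f(z)=1$ and $f=0$ on $J[x]$. The map $\theta(w)=(f(gw))_{g\in G}$ is a factor map of $Z$ onto a minimal system $Y\subset[0,1]^G$.

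Every character of $G$ is an eigenvalue of $K$, and two continuous eigenfunctions of $Z$ with the same eigenvalue are proportional. Since eigenfunctions separate the points of $Y_{eq}$, the map $\pi_Y\theta$ factors through $\kappa$. Hence $(\id\times\theta)(J)$ projects onto $X\times Y_{eq}$, and so it equals $X\times Y$. Thus some $z'\in J[x]$ satisfies $\theta(z')=\theta(z)$. Then $f(z')=1$, a contradiction.
\end{proof}

\begin{lem}\label{relkey}
Let $X_0,\dots,X_n$ be quasi-disjoint from all minimal systems, and let $P\subset X_0\times\dots\times X_n\times K$ be closed and invariant. Suppose that for all minimal sets $W_i\subset X_i\times K$ there is $(x_0,\dots,x_n,k)\in P$ with $(x_i,k)\in W_i$ for every $i$. Then $P=X_0\times\dots\times X_n\times K$.
\end{lem}
\begin{proof}
For $n=0$ this follows from Lemma \ref{bohr}(1). Let $n\ge1$ and $A=X_0\times\dots\times X_{n-1}$. For minimal sets $W_i\subset X_i\times K$, $i<n$, consider the set of $(x_0,\dots,x_{n-1},k)$ with $(x_i,k)\in W_i$ for all $i<n$. It is closed and invariant, and it is nonempty because each $W_i$ projects onto $K$. So it contains a minimal point. By the induction hypothesis, the minimal points of $A\times K$ are dense.

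For a minimal set $W\subset X_n\times K$, the induction hypothesis also gives
\begin{equation}\label{relproj}
\{(a,k):\ (a,x,k)\in P \text{ for some $x$ with } (x,k)\in W\}=A\times K.
\end{equation}
Fix a minimal set $Z\subset A\times K$, with its projection $\kappa:Z\to K$, and put
\[ J=\{(x,(a,k))\in X_n\times Z:\ (a,x,k)\in P\}.\]
By \eqref{relproj}, the closed invariant set $(\id\times\kappa)(J)$ meets every minimal subset of $X_n\times K$. By Lemma \ref{bohr}(1) it equals $X_n\times K$, and by Lemma \ref{bohr}(2), $J=X_n\times Z$. The sets $Z$ have dense union in $A\times K$, so $P$ is the whole space.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
\begin{proof}
Let $Y$ be a minimal system, and let $J\subset X_1\times X_2\times Y$ be a closed invariant set which projects onto $X_1\times X_2\times Y_{eq}$. Fix a factor map $\phi:K\to Y_{eq}$ and put
\[ Z=\{(y,k)\in Y\times K:\ \pi_Y(y)=\phi(k)\},\qquad \kappa(y,k)=k.\]
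A nonempty closed invariant subset of $Z$ projects onto $K$, and by Lemma \ref{sat} it is a union of fibres of $\kappa$. So $Z$ is minimal. Let $\widetilde J\subset X_1\times X_2\times Z$ be the preimage of $J$. It projects onto $X_1\times X_2\times K$, and it suffices to show that $\widetilde J=X_1\times X_2\times Z$.

For a minimal set $W\subset X_2\times K$, the closed invariant set
\[ \{(x,z)\in X_1\times Z:\ (x,x',z)\in\widetilde J \text{ for some $x'$ with } (x',\kappa(z))\in W\}\]
projects onto $X_1\times K$. By Lemma \ref{bohr}(2) it equals $X_1\times Z$.

Let $L_n$ be the set of $(x,x'_1,\dots,x'_n,k)\in X_1\times X_2^n\times K$ for which some $z\in\kappa^{-1}(k)$ satisfies $(x,x'_i,z)\in\widetilde J$ for all $i$. It is closed and invariant. Given minimal sets $W_0\subset X_1\times K$ and $W_1,\dots,W_n\subset X_2\times K$, choose $(x,k)\in W_0$ and $z\in\kappa^{-1}(k)$. By the previous paragraph there are points $x'_i$ with $(x'_i,k)\in W_i$ and $(x,x'_i,z)\in\widetilde J$. So Lemma \ref{relkey} gives $L_n=X_1\times X_2^n\times K$ for every $n$.

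By compactness, the closed invariant set $\{(x,z):\{x\}\times X_2\times\{z\}\subset\widetilde J\}$ projects onto $X_1\times K$. By Lemma \ref{bohr}(2) it equals $X_1\times Z$, which completes the proof.
\end{proof}

\section{Pairwise disjoint systems}
In this section we prove Theorem \ref{main4}. As in Ledrappier's example \cite{Led78}, the dependence among the three systems is a linear relation modulo $2$. To obtain minimal systems we use cosets of a linear subshift.

\begin{lem}\label{affine}
For $G=\bigoplus_{\N}\Z/2\Z$ there are a nonzero closed subgroup $H\subset\F_2^G$ and points $a_1,a_2\in\F_2^G$ such that $Z=(a_1+H)\times(a_2+H)$ is shift invariant, minimal and weakly mixing.
\end{lem}
\begin{proof}
We construct finite $\F_2$-vector spaces $G_0\subset G_1\subset\cdots$, shift invariant subspaces $H_n\subset\F_2^{G_n}$, and shift invariant cosets $C_n$ of $H_n\times H_n$ in $(\F_2^{G_n})^2$. Start with $G_0=\{0\}$, $H_0=\F_2$ and $C_0=\F_2^2$.

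Suppose that stage $n$ is given. The group ring $\F_2[G_n]$ acts on $H_n$ by shifts. Its augmentation ideal $I$ is generated by finitely many commuting elements of square zero, so it is nilpotent. Hence the $2\times2$ matrices over $\F_2[G_n]$ which are congruent to the identity modulo $I$ form a group $\Gamma$. This group acts on $V=H_n\times H_n$, and it contains the shifts by elements of $G_n$ as scalar matrices.

Put $G_{n+1}=G_n\oplus V\oplus\F_2$. We describe a function $w$ on $G_{n+1}$ by the functions $w(v,\varepsilon)$ on $G_n$ given by $g\mapsto w(g,v,\varepsilon)$, where $v=(v_1,v_2)\in V$ and $\varepsilon\in\F_2$. Define
\begin{align*}
C_{n+1}&=\{w:\ w(v,\varepsilon)=c_\varepsilon+Av \ \text{ for some } c_0,c_1\in C_n \text{ and } A\in\Gamma\},\\
H_{n+1}&=\{h:\ h(v,\varepsilon)=h_\varepsilon+r_1v_1+r_2v_2 \ \text{ for some } h_0,h_1\in H_n \text{ and } r_1,r_2\in I\}.
\end{align*}
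Then $C_{n+1}$ is a coset of $H_{n+1}\times H_{n+1}$. A shift by $g\in G_n$ replaces $(c_\varepsilon,A)$ by $(gc_\varepsilon,gA)$. A shift by $v'\in V$ replaces $c_\varepsilon$ by $c_\varepsilon+Av'\in C_n$. A shift by $1\in\F_2$ interchanges $c_0$ and $c_1$. So $C_{n+1}$ is shift invariant, and hence so is $H_{n+1}$. Moreover:
\begin{enumerate}
\item[(a)] for each $w\in C_{n+1}$, the set of all the $w(v,\varepsilon)$ is exactly $C_n$, because $A$ permutes $V$;
\item[(b)] for all $c,c'\in C_n$ there is $w\in C_{n+1}$ with $w(0,0)=c$ and $w(0,1)=c'$.
\end{enumerate}

The union $G=\bigcup_nG_n$ is isomorphic to $\bigoplus_\N\Z/2\Z$. Let $Z$ be the set of $z\in(\F_2^G)^2$ with $z|_{G_n}\in C_n$ for all $n$, and define $H$ from the spaces $H_n$ in the same way. The restriction maps $C_{n+1}\to C_n$ and $H_{n+1}\to H_n$ are onto. Hence $H\neq\{0\}$, and $Z$ is a shift invariant coset of $H\times H$ whose restriction to $G_n$ is $C_n$.

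By (a), every orbit in $Z$ enters every cylinder $[c]$ with $c\in C_n$, so $Z$ is minimal. By (b), the single element $(0,0,1)\in G_{n+1}$ moves each cylinder $[c]$ so that it meets each cylinder $[c']$, for $c,c'\in C_n$. So $Z$ is weakly mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
With the notation of Lemma \ref{affine}, put
\[ X_1=a_1+H,\qquad X_2=a_2+H,\qquad X_3=a_1+a_2+H.\]
These are factors of $Z=X_1\times X_2$, so they are minimal and weakly mixing. The maps $(x_1,x_2)\mapsto(x_i,x_1+x_2)$, $i=1,2$, are isomorphisms of $Z$ onto $X_i\times X_3$. Thus all three pairwise products are minimal, and the systems are pairwise disjoint.

Since $H\neq\{0\}$, the set $\{(x_1,x_2,x_3):x_1+x_2+x_3=0\}$ is a proper joining of $X_1\times X_2$ and $X_3$. As $(X_3)_{eq}$ is trivial, $X_1\times X_2\not\perp_QX_3$.
\end{proof}

\section{Questions}
Theorem \ref{main4} shows that a positive answer to \cite[Question 7.3]{XY26} for $\Z$-actions cannot follow from commutativity alone. For $G=\Z$ that question remains open, already in the following special case.

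\begin{ques}
If three weakly mixing minimal $\Z$-systems are pairwise disjoint, must their product be minimal?
\end{ques}

For strongly amenable groups, the pair condition alone characterizes $\Mp$. By Theorem \ref{main2} and \cite[Lemma 2.13]{XY}, a system over an arbitrary countable group which satisfies \eqref{P} lies in $\Mp$ as soon as it is disjoint from all minimal proximal systems. We do not know whether this last requirement is redundant.

\begin{ques}
Does \eqref{P} imply $X\in\Mp$ for actions of a nonabelian free group?
\end{ques}

\end{document}
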